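\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Petri's conjecture at the general cover of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kernel of the Petri map is determined for every line bundle on a general
primitive cover, of any degree $k$ and genus $g$, of a general elliptic curve.
The cover satisfies Petri's condition exactly when $g\leq 4k-4$, and for all
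$g$ and $k$ we obtain the dimensions of its Brill-Noether loci.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a compact Riemann surface of genus $g\geq 2$. We call $C$ a
\emph{Petri curve} if the multiplication map
\[
\mu _{0}:H^{0}(L)\otimes H^{0}(\omega _{C}\otimes L^{\vee })\rightarrow
H^{0}(\omega _{C})
\]
is injective for every line bundle $L$. Petri conjectured that the general
curve has this property. If $\deg L=d$ and $h^{0}(L)=r+1$, the tangent space to
the Brill-Noether scheme $W_{d}^{r}(C)$ at $L$ has dimension
\begin{equation}
\rho +\dim \ker \mu _{0},\qquad \rho =g-(r+1)(g-d+r),  \label{tangent}
\end{equation}
so the conjecture governs both the dimension and the singularities of these
schemes.

When $C$ is given as a cover $\pi :C\rightarrow B$ of degree $k\geq 2$, part of
the kernel is accounted for by $B$. Put $E=\pi _{*}L$. Then $\mu _{0}$ factors
through the Petri map of the vector bundle $E$:
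\[
H^{0}(E)\otimes H^{0}(\omega _{B}\otimes E^{\vee })
\overset{\mu _{E}}{\longrightarrow }H^{0}(\cEnd(E)\otimes \omega _{B})
\overset{\mu _{\pi }}{\longrightarrow }H^{0}(\omega _{C}).
\]
So the strongest form which Petri's conjecture can take for a cover is
\begin{equation}
\ker \mu _{0}=\ker \mu _{E}\qquad \text{for every }L.  \label{RP}
\end{equation}
This says that a section of $L\boxtimes (\omega _{C}\otimes L^{\vee })$ on
$C\times C$ which vanishes on the diagonal vanishes on all of $C\times _{B}C$.
With a point in place of $B$, it is the original conjecture.

That conjecture was proved by Gieseker \cite{Gi}, and again by Eisenbud-Harris
\cite{EH} and Lazarsfeld \cite{Lz}. Clemens \cite{Cl} treats it by local
deformation theory, continuing work of Arbarello-Cornalba \cite{AC}. For
general covers of $\mathbb{P}^{1}$, the dimension of $W_{d}^{r}(C)$ was found
by Pflueger \cite{Pf} and Jensen-Ranganathan \cite{JR}. The loci on which
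$\pi _{*}L$ has a given splitting type were studied by H.~Larson \cite{La},
Cook-Powell-Jensen \cite{CJ} and Larson-Larson-Vogt \cite{LLV}, and in this
case (\ref{RP}) follows from the smoothness theorem of \cite{La} (see also
Coppens \cite{Co}). For covers of elliptic curves of arbitrary degree, the
closest work is that of Knutsen and Lelli-Chiesa \cite{KL}, who settle the
Brill-Noether theory of pencils.

Here we treat covers of elliptic curves and linear series of every rank. A
cover is \emph{primitive} if it does not factor through a non-trivial
unramified cover of $B$. The space $\cH_{g,k}(B)$ of simply branched primitive
covers of genus $g$ and degree $k$ of an elliptic curve $B$ is smooth, and is
irreducible by Gabai-Kazez \cite{GK}. We say that a statement holds for a
\emph{general cover} if, for all but finitely many $B$, it holds on a dense
open subset of $\cH_{g,k}(B)$. We prove that a general cover, for any $g\geq 2$
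and $k\geq 2$, has the following properties.

\begin{enumerate}
\item The equality (\ref{RP}) holds (Theorem \ref{kernel}).

\item The line bundles for which $\pi _{*}L$ has a given type in Atiyah's
classification form a smooth variety of the expected dimension. It is non-empty
exactly when that dimension is positive (Theorem \ref{strata}).

\item For $d\leq g-1$, the scheme $W_{d}^{r}(C)$ is non-empty exactly when
$\rho \geq 0$ or $d\geq k(r+1)$, and then
\[
\dim W_{d}^{r}(C)=\max \{\rho ,\ d-k(r+1)+1\}.
\]
Its components of dimension greater than $\rho $ are generically smooth and
are described explicitly (Theorem \ref{BN}).

\item $C$ is a Petri curve if and only if $g\leq 4k-4$ (Theorem \ref{Petri}).
\end{enumerate}

The last statement contains Petri's conjecture, and shows that its conclusion
holds already at the general point of each of these $(2g-2)$-dimensional
families with $k\geq g/4+1$. We do not know whether any $B$ really has to be
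excluded (for pencils, \cite{KL} allows every $B$), and we do not decide
whether the varieties in (2) are irreducible. Nor do we treat bases of higher
genus, where (\ref{RP}) needs some hypothesis. Indeed it fails for unramified
double covers, for the pull-back of two odd theta characteristics which become
isomorphic on the cover.

The idea of the proof is the following. An endomorphism $\Phi $ of $E$ is a
cotangent vector to the moduli stack of bundles on $B$. If it annihilates the
deformations of $E$ which come from varying $L$ and moving the branch points,
it satisfies two trace conditions, the counterparts of the vanishing of
$\mu _{0}$ and of the Gaussian map $\mu _{1}$. As in \cite{AC} and \cite{Cl},
generic smoothness lets us impose the second condition along with the first.
We then let $B$ degenerate to a cycle of rational curves, and $C$ to a cycle of
$g-1$ elliptic curves. On each component the first condition forbids $\Phi $ to
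be nilpotent. The second, through the residue theorem, forbids homomorphisms
between different eigenbundles of $\Phi $. On an elliptic curve this forces $E$
to be semistable and leaves no room for a counterexample to (\ref{RP}).

Chains of elliptic curves go back to Welters \cite{We}, and chains with torsion
to Pflueger \cite{Pf}. Two further ideas are taken from H.~Larson \cite{La}:
that of studying the endomorphisms of $\pi _{*}L$ on totally ramified elliptic
components, and that of proving existence by showing that a cohomology class
does not depend on the genus.

For the simplest example take $k=2$, so that
$\pi _{*}\cO_{C}=\cO_{B}\oplus \eta ^{\vee }$ with $\deg \eta =g-1$, and let
$L=\pi ^{*}A$ with $\deg A=2$. Then $E=A\oplus (A\otimes \eta ^{\vee })$, and
the base-point-free pencil trick gives
\[
\ker \mu _{E}=H^{0}(\eta \otimes A^{-2}).
\]
This vanishes for all $A$ exactly when $g\leq 4$.

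We work over $\mathbb{C}$. From now on $B$ is an elliptic curve, and
$\omega _{B}$ is trivialized by a fixed one-form. ``Unstable'' means ``not
semistable.''

\section{Deformations of vector bundles and endomorphisms}

\subsection{Review of Atiyah's classification}

Let $\Bun$ be the moduli stack of vector bundles of rank $k$ on $B$. It is
smooth, it is irreducible in each degree, and the semistable bundles are dense
in it. By the trace pairing, the space $H^{1}(\cEnd(E))$ of first-order
deformations of $E$ is dual to $\End(E)$. We use the following facts
(\cite{At}, and Chapter 14 of \cite{Po}).

\begin{enumerate}
\item[(a)] Indecomposable bundles are semistable.

\item[(b)] If $F$ and $G$ are semistable and $F$ has smaller slope than $G$,
then $\dim \Hom(F,G)=\deg (F^{\vee }\otimes G)>0$.

\item[(c)] A Fourier-Mukai transform identifies the semistable bundles of any
given slope, and their families, with the torsion sheaves on $B$. Stable
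bundles correspond to points. Tensoring with $\Pic^{0}(B)$ corresponds, through
an isogeny, to translation.
\end{enumerate}

Thus every bundle is a direct sum of \emph{blocks}
\[
E=\bigoplus\nolimits_{S}E_{S},
\]
where $S$ runs over distinct stable bundles and $E_{S}$ is an iterated
extension of copies of $S$. The block $E_{S}$ is determined by $S$ and a
partition, the Jordan type of the corresponding torsion sheaf. An endomorphism
$\Phi $ is block-triangular, and we write $\tr_{S}\Phi $ for the trace of its
component $E_{S}\rightarrow E_{S}$. Put
\[
\End^{0}(E)=\{\Phi \in \End(E):\tr_{S}\Phi =0\text{ for all }S\}.
\]

\begin{definition}
The \emph{type} $\tau $ of $E$ is the unordered list which records, for each
block, the rank of $S$, the degree of $S$ and the partition. We put
\[
u(\tau )=\dim \End^{0}(E)=\dim \End(E)-\#\{\text{blocks}\}.
\]
\end{definition}

If $\sigma _{1}\geq \ldots \geq \sigma _{k}$ are the Harder-Narasimhan slopes
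of $E$, repeated according to rank, then (b) gives
\begin{equation}
u(\tau )\geq \sum\nolimits_{i<j}(\sigma _{i}-\sigma _{j})\geq
(k-1)(\sigma _{1}-\sigma _{k}).  \label{width}
\end{equation}

\begin{lemma}
\label{type}The bundles of type $\tau $ form a smooth, irreducible, locally
closed substack $\Sigma _{\tau }\subseteq \Bun$, with conormal space
$\End^{0}(E)$ at $E$. The semistable bundles in the closure of
$\Sigma _{\tau }$ form a union of such strata.
\end{lemma}

\begin{proof}
For semistable bundles we pass to torsion sheaves by (c). A versal deformation
of a torsion sheaf is a product, over the points of its support, of
neighborhoods of nilpotent matrices. The type is preserved exactly where each
matrix remains conjugate to itself plus a scalar. This locus is smooth, and
modulo conjugation its tangent space is given by tensoring the blocks
independently with line bundles. The annihilator of that space is
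$\End^{0}(E)$. Adding small scalars independently to the factors preserves the
type of every nearby sheaf, which proves the last assertion.

In general, the bundles with a given Harder-Narasimhan polygon form a smooth
locally closed substack, whose conormal space consists of the endomorphisms
which strictly raise the slope \cite{AB}. It maps smoothly, with irreducible
fibers, to a product of stacks of semistable bundles, and $\Sigma _{\tau }$ is
the pre-image of a product of semistable strata.
\end{proof}

\subsection{The Petri map of a vector bundle}

Let $M_{E}$ be the kernel of the evaluation map
$H^{0}(E)\otimes \cO_{B}\rightarrow E$. Tensoring with $E^{\vee }$ and taking
sections gives
\[
\ker \mu _{E}=\Hom(E,M_{E}).
\]

\begin{lemma}
\label{muE}i) If $\Phi $ is in the image of $\mu _{E}$, then $\tr_{S}\Phi =0$
for all $S\neq \cO_{B}$.

ii) Let $F$ be semistable of slope $\sigma $. If $\sigma \leq 1$, then
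$M_{F}=0$. If $\sigma >1$, then $F$ is globally generated and $M_{F}$ is
semistable of slope $-\sigma /(\sigma -1)$.

iii) If $\ker \mu _{E}\neq 0$, then $\sigma _{1}>0>\sigma _{k}$ and
$\sigma _{1}-\sigma _{k}\geq 4$.
\end{lemma}

\begin{proof}
i) The spaces $H^{0}(E_{S})$ and $H^{0}(E_{S}^{\vee })$ are both non-zero only
for $S=\cO_{B}$.

ii) We may take $F$ indecomposable. If $\sigma \leq 0$, then $h^{0}(F)\leq 1$
and there is nothing to prove. If $\sigma >0$, then $h^{1}(F)=0$ and the cone
of the evaluation map is the image of $F$ under the spherical twist by
$\cO_{B}$, an autoequivalence of the derived category \cite{ST}. So the cone is
indecomposable. On a curve a complex is the sum of its shifted cohomology
sheaves. Hence the evaluation map is either injective, or surjective with
indecomposable kernel. Since $h^{0}(F)=\deg F$, the assertion follows from (a).

iii) If $\Hom(E,M_{E})\neq 0$, then by ii) $E$ has a slope $\sigma >1$ and a
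slope at most $-\sigma /(\sigma -1)$. Their difference is at least
$\sigma ^{2}/(\sigma -1)\geq 4$.
\end{proof}

\section{Deformations of covers and endomorphisms}

\subsection{The two trace conditions}

Let $\pi :C\rightarrow B$ be simply branched and let $E=\pi _{*}L$. The algebra
$\pi _{*}\cO_{C}$ acts on $E$. Under the duality
$\pi _{*}\omega _{C}=(\pi _{*}\cO_{C})^{\vee }$, the one-form
$\mu _{\pi }(\Phi )$ is the functional $a\mapsto \tr(\Phi a)$. Thus
$\mu _{\pi }$ is the transpose of the differential
\[
H^{1}(\cO_{C})\rightarrow H^{1}(\cEnd(E))
\]
of the map $L\mapsto \pi _{*}L$.

If $x$ is a branch point, choose a holomorphic connection on $L$ near
$\pi ^{-1}(x)$. Its direct image is a connection on $E$ with a logarithmic pole
at $x$. Call the residue $A_{x}$.

\begin{definition}
An endomorphism $\Phi $ of $E$ is \emph{null} if
\begin{align}
\tr(\Phi a)& =0\quad \text{for every local section }a\text{ of }
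\pi _{*}\cO_{C},  \label{I} \\
\tr(\Phi (x)A_{x})& =0\quad \text{for every branch point }x.  \label{II}
\end{align}
\end{definition}

Changing the connection by a one-form $\beta $ changes $A_{x}$ by
multiplication with the holomorphic function $z\beta /dz$, where $z$ is a
coordinate centered at $x$. So, given (\ref{I}), condition (\ref{II}) does not
depend on the connection. The definition is local on the base, and makes sense
for any simply branched cover of smooth curves. A null endomorphism has trace
zero.

Let $\mathcal{P}$ be the stack of pairs $(\pi ,L)$ with
$\pi \in \cH_{g,k}(B)$. It is smooth over $\cH_{g,k}(B)$. Let
\[
\Pi :\mathcal{P}\rightarrow \Bun,\qquad (\pi ,L)\mapsto \pi _{*}L,
\]
and let $\Pi _{C}$ be the restriction of $\Pi $ to the line bundles on one
cover $C$.

\begin{lemma}
\label{codiff}If $\Phi \in \End(E)$ annihilates the image of the differential
of $\Pi $ at $(\pi ,L)$, then $\Phi $ is null.
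\end{lemma}

\begin{proof}
Varying $L$ gives (\ref{I}). For (\ref{II}), trivialize $L$ above a disk around
$x$, and write the ramified sheet as $w_{0}^{2}=z$. We move the branch point by
replacing this sheet with $w^{2}=z-s$, attached over the boundary of the disk
by $w=w_{0}\sqrt{1-s/z}$. The functions $1,w$ on this sheet and the
characteristic functions of the other sheets form a frame for the direct image.
So $E$ is deformed by the transition matrix
\[
\operatorname{diag}\bigl(1,\sqrt{1-s/z},1,\ldots ,1\bigr)
=1-\frac{s}{z}A+O(s^{2}),\qquad
A=\operatorname{diag}\bigl(0,\tfrac{1}{2},0,\ldots ,0\bigr).
\]
Since $dw_{0}=w_{0}\,dz/2z$, the matrix $A$ is the residue $A_{x}$ of the
trivial connection. The Serre pairing of $\Phi $ with the cocycle $A/z$ is a
non-zero multiple of $\tr(\Phi (x)A)$.
\end{proof}

\subsection{Covers totally ramified at two points}

By a \emph{link} we mean a cover $X\rightarrow \mathbb{P}^{1}$ of degree $k$,
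totally ramified at a point $p$ over $0$ and at a point $q$ over $\infty $, of
one of two kinds. The \emph{rational link} is $z\mapsto z^{k}$. An
\emph{elliptic link} has two further branch points, and local monodromies
\[
(1\,2\ldots k),\quad (1\,2),\quad (1\,2),\quad (1\,2\ldots k)^{-1}.
\]
In the second case $X$ has genus one and the monodromy group is the full
symmetric group. The class of $p-q$ then has order exactly $k$. Otherwise the
covering map would be a proper power of a function of degree greater than one,
and the monodromy would be imprimitive.

Let $\mathbb{F}=[\mathbb{P}^{1}/(\mathbb{Z}/k)]$ be the projective line with
orbifold points of order $k$ at $0$ and $\infty $. A link lifts to a finite
flat map
\[
f:X\rightarrow \mathbb{F}
\]
of degree $k$, unramified over the orbifold points. The line bundles on
$\mathbb{F}$ are the bundles $\cO(a,b)$ of divisors supported at these points,
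with
\[
f^{*}\cO(a,b)=\cO_{X}(ap+bq),\qquad \cO(k,-k)\cong \cO.
\]
We normalize degrees so that $\deg \cO(a,b)=a+b$. We have
\[
h^{0}(\cO(a,b))=\max \{0,\ \lfloor a/k\rfloor +\lfloor b/k\rfloor +1\}.
\]
Every vector bundle on $\mathbb{F}$ is a sum of line bundles. Indeed it is an
equivariant bundle on $\mathbb{P}^{1}$, whose Harder-Narasimhan filtration
splits equivariantly by averaging, and each graded piece is a line bundle
tensored with a representation of $\mathbb{Z}/k$.

\begin{lemma}
\label{split}Let $L$ be a line bundle on a link and $F=f_{*}L$. After tensoring
with a line bundle from $\mathbb{F}$, one of the following holds:

i) $X$ is rational and $F=\bigoplus_{a=0}^{k-1}\cO(a,-a)$;

ii) $X$ is elliptic and $F=\bigoplus_{a=0}^{k-1}\cO(a,-a-1)$;

iii) $X$ is elliptic, $L=\cO_{X}$ and
\[
F=\cO\oplus \cO(-1,-1)\oplus \bigoplus\nolimits_{a=1}^{k-2}\cO(a,-a-1).
\]
Up to a scalar, the only non-zero homomorphism between two different summands
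is the map $\cO(-1,-1)\rightarrow \cO$ in case iii).
\end{lemma}

\begin{proof}
We may assume that $\deg L=0$, and that $L$ is either trivial or not a multiple
of $p-q$. We read off the summands from
\[
h^{0}(F\otimes \cO(a,b))=h^{0}(L(ap+bq)).
\]
Taking $a+b<0$ shows that none has positive degree. Taking $a+b=0$ gives i) if
$X$ is rational. If $X$ is elliptic it shows, since $p-q$ has order $k$, that
there is no summand of degree zero when $L$ is non-trivial, and only $\cO$ when
$L$ is trivial.

Next, on the elliptic link $F\otimes \cO(-a,a+1)$ has exactly one section for
each $a$. A summand $\cO$ accounts for it precisely when $a\equiv 0,-1$ modulo
$k$. In all other cases $\cO(a,-a-1)$ occurs exactly once. This gives ii), and
all summands in iii) but one, which has degree at most $-2$. Of the two
sections of $F\otimes \cO(1,1)$, the known summands provide only one. So the
last summand is $\cO(-1,-1)$.

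The final assertion follows from the formula for $h^{0}(\cO(a,b))$.
\end{proof}

We call an endomorphism of $F$ null if it is null over $\mathbb{C}^{*}$.

\begin{lemma}
\label{link}Let $\Phi $ be a null endomorphism of $F=f_{*}L$, and let
$F=\bigoplus F_{c}$ be its decomposition into generalized eigenbundles.

i) If $\Phi $ is nilpotent, then $\Phi =0$.

ii) $\Hom(F_{c},F_{c^{\prime }})=0$ for $c\neq c^{\prime }$.
\end{lemma}

\begin{proof}
Each $F_{c}$ is a direct summand, so the line bundles in Lemma \ref{split} are
distributed among the $F_{c}$. Both assertions are therefore clear in cases i)
and ii) of that lemma. Assume we are in case iii).

i) A non-zero nilpotent endomorphism is a multiple of
$\cO(-1,-1)\rightarrow \cO$, so has rank one. On the generic fiber of $F$,
which is the field $\mathbb{C}(X)$, it has the form
$v\mapsto \ell (v)s$ with $s\neq 0$ and $\ell \neq 0$. Then
$\tr(\Phi a)=\ell (as)$ is non-zero for some $a\in \mathbb{C}(X)$, contrary to
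(\ref{I}).

ii) If $\Hom(F_{c},F_{c^{\prime }})\neq 0$, then $\cO(-1,-1)$ occurs in $F_{c}$
and $\cO$ occurs in $F_{c^{\prime }}$. All other summands have degree $-1$ and
$\tr\Phi =0$, so
\[
\sum\nolimits_{\gamma }\gamma \deg F_{\gamma }=c^{\prime }-c.
\]
Also no $F_{\gamma }$ has a non-zero nilpotent endomorphism. Thus
$\Phi =\sum \gamma P_{\gamma }$, where $P_{\gamma }$ is the projection onto
$F_{\gamma }$.

The direct image $\nabla $ of the trivial connection on $\cO_{X}$ is regular at
the orbifold points, and has logarithmic poles at the two other branch points.
The residue theorem for the connection $P_{\gamma }\nabla $ on $F_{\gamma }$
gives
\[
\deg F_{\gamma }=-k\sum\nolimits_{x}\tr(P_{\gamma }(x)A_{x}).
\]
Hence $c^{\prime }-c=-k\sum_{x}\tr(\Phi (x)A_{x})$, which is zero by
(\ref{II}).
\end{proof}

\subsection{Cycles of elliptic curves}

As $B$ varies, the spaces $\cH_{g,k}(B)$ form an irreducible stack $\cH_{g,k}$.

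\begin{proposition}
\label{main}There is a dense open subset $U\subseteq \cH_{g,k}$ with the
following property. If $\pi \in U$, if $L$ is any line bundle on $C$, and if
$\Phi $ is a non-zero null endomorphism of $E=\pi _{*}L$, then $E$ is
semistable and $\Phi \notin \End^{0}(E)$.
\end{proposition}

\begin{proof}
Tensoring with line bundles from $B$, we may restrict to $0\leq \deg L<k$.
These line bundles form a family of finite type, in which only finitely many
types of direct image occur. So the covers for which the assertion fails form a
constructible set. Suppose that it contains a dense open set $V$.

Take $g-1$ elliptic links, and join both their sources and their targets in a
cycle, attaching the point $q$ of each link to the point $p$ of the next. The
result is an admissible cover of degree $k$, with source of genus $g$ and
target of genus one. It is a limit of simply branched covers of smooth curves
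(\cite{HM}, \cite{ACV}). These have full symmetric monodromy, as a link does,
so they are primitive. Hence our cover is the special fiber of a family of
admissible covers over $R=\mathbb{C}[[t]]$ whose generic fiber lies in $V$.
After a finite base change, the generic fiber carries a counterexample
$(L,\Phi )$ which, with the blocks of $E$, is defined over $\mathbb{C}((t))$.

Near a node the source has the form $vw=t^{e}$, and the target is its quotient
by $\mathbb{Z}/k$ acting by $(v,w)\mapsto (\zeta v,\zeta ^{-1}w)$. Replace the
source by its minimal resolution $\mathcal{C}$. The local actions lift to it,
and we replace the target near each node by the orbifold quotient of the
resolution. We obtain a finite flat map
\[
\pi :\mathcal{C}\rightarrow \mathcal{B}
\]
to a regular orbifold surface. The special fiber of $\mathcal{B}$ is a reduced
cycle of copies of $\mathbb{F}$, of length at least three after a further base
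change. Over each of them lies a link, the exceptional curves being rational
links.

Extend $L$ in any way to a line bundle $\mathcal{L}$ on $\mathcal{C}$, and put
$\mathcal{E}=\pi _{*}\mathcal{L}$. This is a vector bundle, whose restriction
to each component is the direct image of a line bundle on a link. Multiply
$\Phi $ by a power of $t$ so that it becomes an endomorphism of $\mathcal{E}$
which is non-zero on some component of the special fiber. The branch points
stay distinct and away from the nodes, so (\ref{I}) and (\ref{II}) specialize.
Thus the restriction of $\Phi $ to every component is null.

The characteristic polynomial of $\Phi $ has coefficients in $R$. Factoring it
by Hensel's lemma, we obtain a decomposition
\[
\mathcal{E}=\bigoplus\nolimits_{c\in \Lambda }\mathcal{E}_{c},
\]
where $\Lambda \subset \mathbb{C}$ is the set of its roots modulo $t$. On each
component this is the decomposition into generalized eigenbundles. By Lemma
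\ref{link}i), $\Lambda \neq \{0\}$. Since $\tr\Phi =0$, the set $\Lambda $ has
at least two elements. Moreover the generic fibers $E_{c}$ of the
$\mathcal{E}_{c}$ satisfy
\[
\Hom(E_{c},E_{c^{\prime }})=0\qquad (c\neq c^{\prime }).
\]
Indeed a non-zero homomorphism, multiplied by a suitable power of $t$, would be
regular on $\mathcal{B}$ and non-zero on some component, against Lemma
\ref{link}ii).

By (b), an indecomposable summand of $E_{c}$ and one of $E_{c^{\prime }}$ must
then have the same slope. So $E$ is semistable. If a stable bundle $S$ occurred
in both $E_{c}$ and $E_{c^{\prime }}$, there would be a non-zero map
$E_{c}\rightarrow S\rightarrow E_{c^{\prime }}$. So each block of $E$ lies in a
single $E_{c}$. For a block $E_{S}\subseteq E_{c}$ with $c\neq 0$ we have
\[
\tr_{S}\Phi \equiv c\cdot \rk E_{S}\not\equiv 0\pmod t.
\]
Thus $(L,\Phi )$ was not a counterexample.
\end{proof}

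\begin{theorem}
\label{trans}For all but finitely many $B$ the following holds. Let
$Z\subseteq \Bun$ be either a stratum $\Sigma _{\tau }$, or any smooth locally
closed substack of finite type which consists of unstable bundles. Then
$\Pi _{C}$ is transverse to $Z$ for all covers in a dense open subset of
$\cH_{g,k}(B)$.
\end{theorem}

\begin{proof}
The set $U$ meets $\cH_{g,k}(B)$ for all but finitely many $B$. Over $U$, no
non-zero conormal vector to $Z$ is null, by Proposition \ref{main} and Lemma
\ref{type}. So $\Pi $ is transverse to $Z$ there by Lemma \ref{codiff}, and
$\Pi ^{-1}(Z)$ is smooth. By generic smoothness, its projection to
$\cH_{g,k}(B)$ is smooth over a dense open set, possibly with empty fibers.
Over that set $\Pi _{C}$ is transverse to $Z$.
\end{proof}

\section{Brill-Noether theory}

\subsection{The kernel of the Petri map}

For given $g$ and $k$, only finitely many types of direct image occur, up to
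tensoring with line bundles from $B$. So for a general cover $\Pi _{C}$ is
transverse to all the $\Sigma _{\tau }$ at once.

\begin{theorem}
\label{kernel}Let $\pi :C\rightarrow B$ be a general cover, let $L$ be any line
bundle on $C$ and put $E=\pi _{*}L$. Then $\mu _{\pi }$ is injective on
$\End^{0}(E)$, and
\[
\ker \mu _{0}=\ker \mu _{E}=\Hom(E,M_{E}).
\]
\end{theorem}

\begin{proof}
The first assertion restates transversality to the stratum containing $E$. Let
$\phi \in \ker \mu _{0}$ and $\Phi =\mu _{E}(\phi )$. Then
$\mu _{\pi }(\Phi )=0$, and in particular $\tr\Phi =0$. By Lemma \ref{muE}i),
at most one of the numbers $\tr_{S}\Phi $ is non-zero. Their sum is $\tr\Phi $,
so they all vanish. Hence $\Phi \in \End^{0}(E)$ and $\Phi =0$.
\end{proof}

\subsection{Line bundles of given type}

Let $\Sigma _{\tau }(C)\subseteq \Pic(C)$ be the scheme of line bundles whose
direct image has type $\tau $. It is invariant under translation by
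$\pi ^{*}\Pic^{0}(B)$.

\begin{lemma}
\label{spectral}For each type $\tau $ there is a genus in which
$\Sigma _{\tau }(C)$ is non-empty for a general cover.
\end{lemma}

\begin{proof}
Let $E$ have type $\tau $ and put $N=\dim \End(E)$. Take a line bundle $A$ of
degree $\lceil \sigma _{1}-\sigma _{k}\rceil +N+2$. Sections of
$\cEnd(E)\otimes A$ can then be prescribed arbitrarily on any divisor of degree
$N+1$. So a general section $\varphi $ meets the discriminant hypersurface
transversely at smooth points. Its spectral curve $\pi :C\rightarrow B$ is
smooth and simply branched, $E=\pi _{*}L$ for a line bundle $L$, and
\[
\pi _{*}\cO_{C}=\cO_{B}\oplus A^{-1}\oplus \ldots \oplus A^{1-k}
\]
(see \cite{BNR}). This formula shows that $C$ is connected and that
$\pi ^{*}$ is injective on $\Pic^{0}(B)$, so that $\pi $ is primitive. The
genus of $C$ depends only on $\tau $.

If $\mu _{\pi }(\Phi )=0$, then $\tr(\Phi \varphi )=0$. But the functionals
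$\Phi \mapsto \tr(\Phi (x)\varphi (x))$ at $N$ general points $x$ are
independent, because the values of $\varphi $ there are general. So
$\mu _{\pi }$ is injective on $\End(E)$. The map
$\mathcal{P}\rightarrow \cH_{g,k}(B)\times \Bun$ is therefore smooth at
$(\pi ,L)$, and $E$ is the direct image of a line bundle on every nearby cover.
\end{proof}

\begin{theorem}
\label{strata}For a general cover, $\Sigma _{\tau }(C)$ is non-empty if and
only if $u(\tau )\leq g-1$. It is then smooth of pure dimension $g-u(\tau )$.
\end{theorem}

\begin{proof}
Put $u=u(\tau )$. Smoothness and dimension follow from Theorem \ref{trans}. By
translation invariance, a non-empty $\Sigma _{\tau }(C)$ has dimension at least
one. It remains to prove existence.

The semistable part of the boundary
$\overline{\Sigma }_{\tau }-\Sigma _{\tau }$ is a union of strata, by Lemma
\ref{type}. Within an open substack of finite type containing all our direct
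images, the unstable part is a finite union of smooth locally closed substacks.
Applying Theorem \ref{trans} to these pieces, we see that for a general cover
the pre-image of the boundary has codimension greater than $u$. Every component
of $\Pi _{C}^{-1}(\overline{\Sigma }_{\tau })$ has codimension at most $u$,
since $\Bun$ is smooth. Hence
\begin{equation}
\Pi _{C}^{-1}(\overline{\Sigma }_{\tau })=\overline{\Sigma _{\tau }(C)}.
\label{dense}
\end{equation}

Let $e$ be the degree of the bundles of type $\tau $, and let $P$ be a fiber of
the norm map $\Pic^{e+g-1}(C)\rightarrow \Pic^{e+g-1}(B)$. It is a translate of
an abelian variety of dimension $g-1$. By translation invariance, $P$ meets
each component of (\ref{dense}), and does so in codimension $u$. Let
$\mathcal{E}$ be the direct image on $B\times P$ of a normalized Poincar\'{e}
bundle. The formula for the Chern class of the Poincar\'{e} bundle
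(\cite{ACGH}, VIII.2) and Grothendieck-Riemann-Roch give
\[
\operatorname{ch}(\mathcal{E})=k+(e-\theta )\cdot [\mathrm{pt}],
\]
where $\theta $ is the restriction of the theta class and $[\mathrm{pt}]$ is
the class of a point of $B$. There is no term in $H^{1}(B)\otimes H^{1}(P)$,
because $\det \pi _{*}L$ is constant on $P$.

The rational cohomology of each component of $\Bun$ is generated by the
K\"{u}nneth components of the Chern character of the universal bundle
\cite{AB}. So the class of $\overline{\Sigma }_{\tau }$ pulls back to
\[
\alpha \cdot \theta ^{u}\in H^{2u}(P;\mathbb{Q}),
\]
where the number $\alpha $ depends neither on the cover of $B$ nor on its
genus. In the genus given by Lemma \ref{spectral}, this class is represented by
a non-zero effective cycle, by (\ref{dense}). So $\alpha >0$. For any
$g\geq u+1$ the class is then non-zero, and (\ref{dense}) shows that
$\Sigma _{\tau }(C)$ is non-empty.
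\end{proof}

\subsection{The schemes $W_{d}^{r}(C)$}

By Serre duality it is enough to treat $d\leq g-1$. Fix $r\geq 0$ and put
\[
m=r+1,\qquad m^{\prime }=g-d+r\geq m.
\]
Consider the pairs of positive integers $(a,b)$ for which
\[
n=k-a-b\geq 0,\qquad p=m-n>0,
\]
and put $q=m^{\prime }-n$ and $\epsilon =pq-pb-qa$. Let $Z_{a,b}\subseteq \Bun$
consist of the bundles
\[
F\oplus \cO_{B}^{\oplus n}\oplus G^{\vee },
\]
where $F$ is semistable of rank $a$ and degree $p$, and $G$ is semistable of
rank $b$ and degree $q$. This is a smooth locally closed substack of unstable
bundles. By (b), its codimension is
\begin{equation}
pb+qa+n(p+q)+n^{2}=mm^{\prime }-\epsilon .  \label{codim}
\end{equation}
Let $W_{a,b}\subseteq W_{d}^{r}(C)$ be its pre-image.

\begin{theorem}
\label{BN}Let $\pi :C\rightarrow B$ be a general cover and $d\leq g-1$.

i) $W_{a,b}$ is smooth of pure dimension $\rho +\epsilon $. It is non-empty if
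and only if this number is at least $0$ when $n>0$, and at least $1$ when
$n=0$.

ii) The components of $W_{d}^{r}(C)$ of dimension greater than $\rho $ are
exactly the closures of the components of the $W_{a,b}$ with $\epsilon >0$. The
scheme $W_{d}^{r}(C)$ is smooth along these $W_{a,b}$.

iii) $W_{d}^{r}(C)$ is non-empty if and only if $\rho \geq 0$ or
$d\geq k(r+1)$, and then
\[
\dim W_{d}^{r}(C)=\max \{\rho ,\ d-k(r+1)+1\}.
\]
\end{theorem}

\begin{proof}
i) The first assertion follows from Theorem \ref{trans} and (\ref{codim}). The
condition for non-emptiness is necessary, since for $n=0$ the locus is
invariant under $\pi ^{*}\Pic^{0}(B)$. Conversely, let $\tau $ be the type of a
general member of $Z_{a,b}$. Then $u(\tau )$ equals (\ref{codim}) if $n=0$, and
is one less if $n>0$. So Theorem \ref{strata} gives a line bundle of this type.
Tensoring with $\pi ^{*}\Pic^{0}(B)$ makes the block of degree zero trivial.

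ii) Suppose $\epsilon >0$ and $L\in W_{a,b}$. Then $p>a$, and $M_{F}$ is
semistable of rank $p-a$ and degree $-p$ by Lemma \ref{muE}ii). By Theorem
\ref{kernel} and (b),
\[
\dim \ker \mu _{0}=\dim \Hom(G^{\vee },M_{F})=q(p-a)-pb=\epsilon .
\]
By (\ref{tangent}) and i), the scheme $W_{d}^{r}(C)$ is smooth at $L$ and
coincides there with $W_{a,b}$.

Conversely let $L$ be general in a component $Y$ of dimension greater than
$\rho $. Then $h^{0}(L)=m$ (\cite{ACGH}, Lemma IV.3.5) and
$\ker \mu _{0}\neq 0$. Write $E=E_{+}\oplus E_{0}\oplus E_{-}$ according to the
sign of the slope. By Theorem \ref{kernel} and Lemma \ref{muE}iii), both
$E_{+}$ and $E_{-}$ are non-zero. Put $n=h^{0}(E_{0})$, $b=\rk E_{-}$ and
$a=k-n-b$. Then $\deg E_{+}=p$ and $\deg E_{-}=-q$.

By (c), $E_{0}$ is a specialization of bundles
$\cO_{B}^{\oplus n}\oplus E_{0}^{\prime }$. In turn
$E_{+}\oplus E_{0}^{\prime }$ and $E_{-}$ are specializations of semistable
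bundles. So $E$ lies in the closure of $Z_{a,b}$. This closure consists of
unstable bundles, so the argument for (\ref{dense}) shows that $L$ lies in the
closure of $W_{a,b}$. Thus $Y$ is the closure of a component of $W_{a,b}$, and
$\epsilon =\dim Y-\rho >0$.

iii) If $\rho \geq 0$, then $\dim W_{d}^{r}(C)\geq \rho $ on every curve. If
$d\geq km$, then $W_{d}^{r}(C)$ contains
$\pi ^{*}\Pic^{m}(B)+W_{d-km}^{0}(C)$. This has dimension $d-km+1$, since no
non-zero translation preserves $W_{j}^{0}(C)$ for $0\leq j\leq g-1$.

It remains to bound a non-empty $W_{a,b}$ with $\epsilon >0$. Since $p\leq q$,
we have $pq>p(a+b)$, that is, $m^{\prime }>k$. Also
$pb+qa\geq p(k-n-1)+q$, so that (\ref{codim}) is at least
\[
m(k-1)+m^{\prime }+n(m^{\prime }-k).
\]
Therefore $\dim W_{a,b}\leq d-km+1-n$. By i), this also forces $d\geq km$.
\end{proof}

We finish by returning to Petri's condition.

\begin{theorem}
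\label{Petri}If $g\leq 4k-4$, a general cover is a Petri curve. If
$g\geq 4k-3$, no curve of genus $g$ which has a map of degree $k$ to an
elliptic curve is a Petri curve.
\end{theorem}

\begin{proof}
Suppose $\mu _{0}$ is not injective for some $L$ on a general cover, and let
$\tau $ be the type of $\pi _{*}L$. By Theorem \ref{kernel} and Lemma
\ref{muE}iii), $\sigma _{1}-\sigma _{k}\geq 4$. Then Theorem \ref{strata} and
(\ref{width}) give
\[
g-1\geq u(\tau )\geq 4(k-1).
\]

Conversely, let $\pi $ be any cover with $g\geq 4k-3$. As $A$ varies in
$\Pic^{2}(B)$, the bundles $\omega _{C}\otimes \pi ^{*}A^{-2}$ have degree at
least $g-1$ and describe a complete curve in $\Pic(C)$. One of them has a
section $w\neq 0$, by Riemann-Roch or by the ampleness of the theta divisor. If
$s_{0},s_{1}$ is a basis of $H^{0}(A)$, then
\[
s_{0}\otimes s_{1}w-s_{1}\otimes s_{0}w
\]
is a non-zero element of the kernel of $\mu _{0}$ for $L=\pi ^{*}A$.
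\end{proof}

Petri curves form an open subset of the moduli space. So any one value
$k\geq g/4+1$ in Theorem \ref{Petri} gives Petri's conjecture in genus $g$.

\end{document}
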